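\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\Yone}{\mathrm{Y}(\mathfrak{gl}_{1|1})}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\la}{\lambda}
\newcommand{\vac}{|0\rangle}
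\newcommand{\tm}{\mathsf{t}}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}

\begin{document}

\title[The Bethe algebra of the $\gl_{1|1}$ spin chain]{On the Bethe algebra of the $\gl_{1|1}$ XXX spin chain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Mukhin which describes the algebra of Hamiltonians of the $\gl_{1|1}$ XXX spin chain on a cyclic tensor product of evaluation modules. We run the algebraic Bethe ansatz once, with Bethe roots taken in the splitting algebra of the Bethe polynomial. The resulting vector identifies the space of states with the dual of the algebra of functions on the scheme of monic divisors of that polynomial. The periodic and twisted chains are treated together, and the highest weights need not be polynomial. We also obtain the completeness of the Bethe ansatz for cyclic modules, irreducible or not.
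\end{abstract}

\maketitle

\section{Introduction}
The Bethe ansatz equations of the $\gl_{1|1}$ XXX spin chain, see \cite{K,BR}, say that each Bethe root is a zero of one polynomial $\gamma(x)$. For generic parameters the zeros of $\gamma(x)$ are simple and the Bethe vectors form a basis, see \cite[Appendix A]{HLM}. When zeros collide, the transfer matrix is no longer diagonalizable, and counting Bethe vectors is not enough.

Lu and Mukhin \cite{LM} settled this case for cyclic tensor products of polynomial evaluation modules. Let $m$ be the degree of $\gamma(x)$ and $c$ its leading coefficient. They proved that the Bethe algebra of the space $W_l$ of states with $l$ excitations (singular states, if the chain is periodic) is
\[
\cR_l=\C[w_1,\dots,w_m]^{\fkS_l\times\fkS_{m-l}}\Big/\Big\langle c\prod_{i=1}^m(x-w_i)-\gamma(x)\Big\rangle,
\]
and that $W_l$ is its regular representation. This determines the spectrum, the eigenspaces and the generalized eigenspaces.

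Their proof follows the scheme of \cite{MTV3}. It starts from completeness for generic parameters, which rests on a norm formula. It then introduces an infinite-dimensional Yangian module $\mathcal V^{\fkS}$, shows that it is cyclic and free over symmetric polynomials, and computes its graded character. Finally it descends, through two quotients, to the given tensor product. The same scheme is used in \cite{CLV} for products of vector representations of $\gl_{M|N}$, and in \cite{L} for the $\gl_{1|1}$ Gaudin model.

\medskip

In this paper we work in the given module and never vary its parameters. The proof has three steps.

First, the off-shell Bethe vector is a symmetric polynomial in $l$ variables, of degree at most $k-l$ in each, where $k$ is the number of sites. Such polynomials form a space of dimension $\binom kl$, which is also the dimension of the weight space. So in a cyclic module the coordinates of the Bethe vector are a basis of this space of polynomials (Lemma \ref{lem off}).

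Second, we use the generators $w_1,\dots,w_l$ of the splitting algebra of $\gamma(x)$ as Bethe roots and apply the creation operators one at a time. At each step the unwanted term vanishes. This gives an eigenvector $\omega\in W_l\otimes\cR_l$ of the transfer matrix (Lemma \ref{lem on}).

Third, contraction with $\omega$ is an intertwining map $\cR_l^*\to W_l$. By the first step it is injective, and the two spaces have the same dimension (Proposition \ref{prop iso}). What remains is a list of elementary properties of $\cR_l$.

\medskip

We obtain Theorems 4.9, 4.11 and 2.11 of \cite{LM} in full, and no result of that paper is used. The argument also gives two extensions. It applies to cyclic tensor products with arbitrary non-degenerate complex weights, provided that the total central charge $n$ is non-zero when the chain is periodic. Such an extension was expected in the introduction of \cite{LM}, but was outside the reach of the method there. It also proves completeness of the Bethe ansatz for cyclic modules, where \cite{LM} assumes irreducibility. We do not need, and do not reprove, the intermediate theorems of \cite{LM} on $\mathcal V^{\fkS}$. Higher transfer matrices and the periodic case with $n=0$ are not considered.

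\medskip

The idea of the third step is due to Mukhin, Tarasov and Varchenko. For the $\gl_2$ Gaudin and XXX models they define a map from the dual of an algebra of functions to the space of states by contracting with a universal Bethe vector, which they obtain by separation of variables \cite{MTV1,MTV2}. The relation between Bethe vectors and symmetric polynomials of bounded degree is familiar from five-vertex models \cite{Ko,GK}. Splitting algebras, the algebras $\cR_l$, and the symmetrizing operator of Lemma \ref{lem cancel} are classical, see \cite{La,LT}. Our contribution is the observation that for $\gl_{1|1}$ the first two steps can be done directly from the commutation relations, and that they suffice.

\medskip

Section \ref{sec notation} recalls the model. Section \ref{sec R} collects the properties of $\cR_l$. The main theorems are stated in Section \ref{sec main} and proved in Section \ref{sec proof}.

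\section{Notation}\label{sec notation}
Our conventions agree with those of \cite{LM}.

\subsection{Super Yangian and evaluation modules}
Put $|1|=0$ and $|2|=1$. The superalgebra $\Yone$ is generated by the coefficients of the series $T_{ij}(x)=\delta_{ij}+\sum_{r\gge1}T_{ij}^{(r)}x^{-r}$ of parity $|i|+|j|$, where $i,j=1,2$, subject to
\begin{equation}\label{eq RTT}
(u-v)[T_{ij}(u),T_{rs}(v)]=(-1)^{|i||r|+|i||s|+|r||s|}\big(T_{rj}(v)T_{is}(u)-T_{rj}(u)T_{is}(v)\big).
\end{equation}
The bracket is the supercommutator. The coproduct sends $T_{ij}(x)$ to $\sum_r T_{rj}(x)\otimes T_{ir}(x)$. The elements $e_{ij}=(-1)^{|i|}T_{ji}^{(1)}$ span a copy of $\gl_{1|1}$.

Let $\la=(\la_1,\la_2)\in\C^2$ be non-degenerate, that is, $\la_1+\la_2\ne0$. The irreducible $\gl_{1|1}$-module $L_\la$ has a basis $v_\la$, $e_{21}v_\la$, where $v_\la$ is even, $e_{12}v_\la=0$ and $e_{ii}v_\la=\la_iv_\la$. For $b\in\C$, the evaluation module $L_\la(b)$ is $L_\la$ with $T_{ij}(x)$ acting as $\delta_{ij}+(-1)^{|j|}e_{ji}/(x-b)$.

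Fix $k\gge1$, non-degenerate weights $\la^{(1)},\dots,\la^{(k)}$ and complex numbers $b_1,\dots,b_k$. Put
\[
L=\bigotimes_{s=1}^kL_{\la^{(s)}}(b_s),\qquad \vac=v_{\la^{(1)}}\otimes\dots\otimes v_{\la^{(k)}},\qquad n=\sum_{s=1}^k\big(\la^{(s)}_1+\la^{(s)}_2\big).
\]
The module $L$ is \emph{cyclic} if $\vac$ generates it. In particular, an irreducible $L$ is cyclic. Let $L[l]$ be the span of the tensor products of basis vectors in which exactly $l$ factors are of the form $e_{21}v_\la$. It is a weight space of dimension $\binom kl$.

\subsection{Commutation relations}
Let $A(x),B(x),C(x),D(x)$ be the operators $T_{11}(x)$, $T_{12}(x)$, $T_{21}(x)$, $T_{22}(x)$ on $L$, each multiplied by $\prod_s(x-b_s)$. They are polynomials in $x$. The polynomials $A$ and $D$ are monic of degree $k$ and preserve $L[l]$. The polynomials $B$ and $C$ have degree at most $k-1$ and map $L[l]$ to $L[l+1]$ and $L[l-1]$, respectively. The coefficient of $x^{k-1}$ in $C(x)$ is $e_{12}$. We have $C(x)\vac=0$, $A(x)\vac=\varphi(x)\vac$ and $D(x)\vac=\psi(x)\vac$, where
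\[
\varphi(x)=\prod_{s=1}^k\big(x-b_s+\la_1^{(s)}\big),\qquad \psi(x)=\prod_{s=1}^k\big(x-b_s-\la_2^{(s)}\big).
\]
We need the following cases of \eqref{eq RTT}:
\begin{align}
(u-v+1)B(u)B(v)&=(v-u+1)B(v)B(u),\label{eq BB}\\
(u-v)X(u)B(v)&=(u-v-1)B(v)X(u)+B(u)X(v),\qquad X=A,\,D,\label{eq XB}\\
(u-v)\big(C(u)B(v)+B(v)C(u)\big)&=A(u)D(v)-A(v)D(u).\label{eq CB}
\end{align}
Here \eqref{eq BB} is the case $(i,j,r,s)=(1,2,1,2)$ and \eqref{eq CB} is the case $(2,1,1,2)$. Relation \eqref{eq XB} is the case $(2,2,1,2)$ for $D$, and the case $(1,2,1,1)$ with $u,v$ interchanged for $A$. The coefficient of $u^k$ in \eqref{eq CB} gives
\begin{equation}\label{eq eB}
e_{12}B(v)+B(v)e_{12}=D(v)-A(v).
\end{equation}

\subsection{Bethe algebra and Bethe vectors}\label{sec bethe}
Fix $Q=\mathrm{diag}(q_1,q_2)$ with $q_1,q_2\in\C^\times$. If $q_1=q_2$, we rescale so that $q_1=q_2=1$, and \emph{we assume that $n\ne0$}. The transfer matrix is $\cT_Q(x)=q_1T_{11}(x)-q_2T_{22}(x)$. Put
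\[
\tm(x)=\prod_{s=1}^k(x-b_s)\,\cT_Q(x)=q_1A(x)-q_2D(x),\qquad \gamma(x)=q_1\varphi(x)-q_2\psi(x).
\]
Then $\tm(x)\vac=\gamma(x)\vac$. Since \eqref{eq XB} has the same form for $A$ and $D$, it also holds for $X=\tm$.

The degree $m$ of $\gamma(x)$, its leading coefficient $c$, and the space of states $W_l$ are as follows:
\[
\begin{array}{llll}
q_1\ne q_2:\quad & m=k, & c=q_1-q_2,\quad & W_l=L[l];\\[2pt]
q_1=q_2: & m=k-1,\quad & c=n, & W_l=L[l]\cap\ker e_{12}.
\end{array}
\]
In both cases
\begin{equation}\label{eq dim W}
\dim W_l=\binom ml .
\end{equation}
Indeed, let $q_1=q_2$. On $L$ we have $e_{12}^2=0$ and $e_{12}e_{21}+e_{21}e_{12}=n\ne0$. Hence $e_{12}$ maps $L[l]$ onto $W_{l-1}$, so that $\dim W_l+\dim W_{l-1}=\binom kl$, and \eqref{eq dim W} follows by induction.

The \emph{Bethe algebra} $\cB^Q\subset\Yone$ is generated by the coefficients of $\cT_Q(x)$ and of the quantum Berezinian. The latter are central \cite{N}. So they preserve the weight space $L[0]=\C\vac$, and they act on a cyclic module $L$ by scalars. Thus for cyclic $L$ the image of $\cB^Q$ in $\End(L)$ is the unital algebra generated by the coefficients of $\tm(x)$.

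The \emph{off-shell Bethe vector} is
\begin{equation}\label{eq BV}
\bB_l(w_1,\dots,w_l)=\Pi^{-1}\,B(w_l)\cdots B(w_1)\vac,\qquad \Pi=\prod_{1\lle i<j\lle l}(w_i-w_j+1).
\end{equation}
Lemma \ref{lem off} shows that it is a symmetric polynomial, so it can be evaluated at any point. It is the vector denoted by $\widehat{\bB}_l$ in \cite{LM}.

\section{Algebra $\cR_l$}\label{sec R}
This section uses only the polynomial $\gamma(x)$. Fix $0\lle l\lle m$.

\subsection{Definition of $\cR_l$}
Let $\bm w=(w_1,\dots,w_m)$. The group $G=\fkS_l\times\fkS_{m-l}$ permutes the first $l$ and the last $m-l$ variables. Let $J\subset\C[\bm w]^G$ be the ideal generated by the coefficients of the polynomial $c\prod_{i=1}^m(x-w_i)-\gamma(x)$ in $x$. Define
\[
\cR_l=\C[\bm w]^G/J,\qquad \cS=\C[\bm w]/J\,\C[\bm w].
\]
The algebra $\cS$ is the \emph{splitting algebra} of $\gamma(x)$. In $\cS[x]$ we have $\gamma(x)=c\prod_i(x-w_i)$. For $0\lle r\lle m$ put
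\[
E_r(x)=c\prod_{i=1}^r(x-w_i-1)\prod_{j=r+1}^m(x-w_j).
\]
The coefficients of $E_l(x)$ are $G$-invariant, so they define elements of $\cR_l$.

Let $\cP_{l,d}$ be the space of symmetric polynomials in $w_1,\dots,w_l$ of degree at most $d$ in each variable. Counting monomial symmetric polynomials gives $\dim\cP_{l,d}=\binom{l+d}{l}$.

A finite-dimensional commutative algebra $\cR$ acts on its dual by $(F\xi)(F')=\xi(FF')$. It is \emph{Frobenius} if the module $\cR^*$ is isomorphic to the regular representation $\cR$. We use two textbook facts.
\begin{enumerate}
\item[(a)] The monomials $w_1^{a_1}\cdots w_m^{a_m}$ with $0\lle a_i\lle m-i$ are a basis of $\C[\bm w]$ over $\C[\bm w]^{\fkS_m}$, see \cite[Section II.G]{A}.
\item[(b)] A non-zero finite-dimensional quotient of a polynomial algebra in $m$ variables by an ideal with $m$ generators is Frobenius, see \cite[Proposition 21.5, Corollary 21.19]{E}.
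\end{enumerate}
By (a), the listed monomials are a basis of $\cS$, and $\dim\cS=m!$. By (a) applied to each of the two groups of variables, $\C[\bm w]$ is free over $\C[\bm w]^G$ of rank $|G|$. Hence $\cS$ is free over $\cR_l$ of rank $|G|$. In particular, $\cR_l$ is a subalgebra of $\cS$, and
\begin{equation}\label{eq dim R}
\dim\cR_l=\binom ml .
\end{equation}

\subsection{Properties of $\cR_l$}
We write $\Mult_a(p)$ for the order of vanishing of a polynomial $p$ at $a$.

\begin{lem}\label{lem R}
The algebra $\cR_l$ has the following properties.
\begin{enumerate}
\item The natural map $\cP_{l,m-l}\to\cR_l$ is bijective.
\item The coefficients of $E_l(x)$ generate $\cR_l$.
\item The algebra $\cR_l$ is Frobenius.
\item Each monic divisor $y$ of $\gamma$ of degree $l$ defines a character $\chi_y$ of $\cR_l$, which sends $\prod_{i\lle l}(x-w_i)$ to $y(x)$. Every character is obtained exactly once in this way.
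\item The local factor $\cR_{l,y}$ of $\cR_l$ at $\chi_y$ has dimension $\prod_{a\in\C}\binom{\Mult_a(\gamma)}{\Mult_a(y)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every monomial which occurs in an element of $\cP_{l,m-l}$ is one of the basis monomials of $\cS$. So the map is injective, and both spaces have dimension $\binom ml$.

(ii) Let $\cR'$ be the unital subalgebra generated by these coefficients. It contains the power sums $\sum_{i\lle l}(w_i+1)^r+\sum_{j>l}w_j^r$ of the roots of $E_l(x)$. Since $\sum_{i\lle m}w_i^r$ is a scalar in $\cR_l$, it contains $\sum_{i\lle l}\big((w_i+1)^r-w_i^r\big)$ for all $r$. The polynomials $(z+1)^r-z^r$ span $\C[z]$. So $\cR'$ contains all power sums of $w_1,\dots,w_l$, and hence all symmetric polynomials in these variables. By (i), $\cR'=\cR_l$.

(iii), (iv) The algebra $\C[\bm w]^G$ is freely generated by the $m$ non-leading coefficients of $f=\prod_{i\lle l}(x-w_i)$ and $g=\prod_{j>l}(x-w_j)$. The ideal $J$ is generated by the $m$ coefficients of $cfg-\gamma$. So (b) applies, and a character of $\cR_l$ is the same as a factorization of $\gamma/c$ into monic polynomials of degrees $l$ and $m-l$.

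(v) Put $\mu_a=\Mult_a(\gamma)$ and $\nu_a=\Mult_a(y)$. The local factors of $\cS$ correspond to the $m!/\prod_a\mu_a!$ orderings of the roots of $\gamma$. The group $\fkS_m$ permutes them transitively, so each has dimension $\prod_a\mu_a!$. The ideal $\cR_{l,y}\cS$ is the sum of the factors whose orderings begin with the roots of $y$. Computing its dimension in two ways, we get
\[
l!\,(m-l)!\,\dim\cR_{l,y}=\frac{l!}{\prod_a\nu_a!}\cdot\frac{(m-l)!}{\prod_a(\mu_a-\nu_a)!}\cdot\prod_a\mu_a!\,.\qedhere
\]
\end{proof}

The denominator $\Pi$ in \eqref{eq BV} can be a zero divisor in $\cS$, because two roots of $\gamma$ may differ by $1$. It can still be cancelled from elements of $\cR_l$.

\begin{lem}\label{lem cancel}
If $F\in\cR_l$ and $\Pi F=0$ in $\cS$, then $F=0$.
\end{lem}

\begin{proof}
Let $\Delta=\prod_{1\lle i<j\lle l}(w_i-w_j)$. For $p\in\C[\bm w]$ put $\partial p=|G|^{-1}\sum_{\sigma\in G}\sigma(p/\Delta)$. This is a polynomial, since a polynomial which is skew-symmetric in $w_1,\dots,w_l$ is divisible by $\Delta$. The map $\partial:\C[\bm w]\to\C[\bm w]^G$ is $\C[\bm w]^G$-linear, so it induces an $\cR_l$-linear map $\cS\to\cR_l$. It kills the polynomials of degree less than $\deg\Delta$, and $\Pi-\Delta$ is one of them. Thus $\partial\Pi=\partial\Delta=1$, and $F=\partial(\Pi F)=0$.
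\end{proof}

\section{Main theorems}\label{sec main}
Recall the assumption that $n\ne0$ if $q_1=q_2$.

\begin{thm}\label{thm main}
Let $L$ be cyclic and $0\lle l\lle m$. Then $\cB^Q$ preserves $W_l$, and its image $\cB_l\subset\End(W_l)$ has the following properties.
\begin{enumerate}
\item There is an isomorphism of algebras $\cR_l\to\cB_l$ which sends $E_l(x)$ to $\prod_{s=1}^k(x-b_s)\,\cT_Q(x)$.
\item The algebra $\cB_l$ is Frobenius, and $W_l$ is isomorphic to its regular representation.
\item The algebra $\cB_l$ has dimension $\binom ml$ and is maximal among the commutative subalgebras of $\End(W_l)$.
\item All eigenspaces of $\cB_l$ in $W_l$ are one-dimensional.
\item These eigenspaces are in bijection with the monic divisors $y$ of $\gamma$ of degree $l$. On the eigenspace of $y$, the transfer matrix $\cT_Q(x)$ acts by
\begin{equation}\label{eq eigenvalue}
\frac{y(x-1)}{y(x)}\,\gamma(x)\prod_{s=1}^k(x-b_s)^{-1}.
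\end{equation}
\item Each generalized eigenspace is generated over $\cB_l$ by one vector.
\item The generalized eigenspace of $y$ has dimension $\prod_{a\in\C}\binom{\Mult_a(\gamma)}{\Mult_a(y)}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm complete}
Let $L$ be cyclic. If $y=\prod_{i=1}^l(x-t_i)$ divides $\gamma$, then $\bB_l(t_1,\dots,t_l)$ is a non-zero vector of $W_l$ and an eigenvector of $\cT_Q(x)$ with eigenvalue \eqref{eq eigenvalue}. Every eigenvector of $\cT_Q(x)$ in $\bigoplus_lW_l$ is a multiple of one of these vectors.
\end{thm}

\begin{rem}
For polynomial weights $n$ is a positive integer, so our assumption holds. Theorem \ref{thm main} is then \cite[Theorem 4.9]{LM} if $q_1=q_2$, and \cite[Theorem 4.11]{LM} if $q_1\ne q_2$. The space $L[l]$ is labelled there by $(n-l,l)$, which is its weight after the reduction to $\la_2^{(s)}=0$. For polynomial weights and irreducible $L$, Theorem \ref{thm complete} is \cite[Theorem 2.11]{LM}.
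\end{rem}

\section{Proof of main theorems}\label{sec proof}
Throughout this section $L$ is cyclic and $0\lle l\lle m$.

\subsection{The off-shell Bethe vector}

\begin{lem}\label{lem off}
We have $\bB_l\in L[l]\otimes\cP_{l,k-l}$. The map $L[l]^*\to\cP_{l,k-l}$, $\phi\mapsto\phi(\bB_l)$, is bijective.
\end{lem}

\begin{proof}
By \eqref{eq BB}, the rational function $\bB_l$ is unchanged when $w_i$ and $w_{i+1}$ are exchanged, so it is symmetric. Its denominator divides $\Pi$. By symmetry it also divides $\prod_{i<j}(w_j-w_i+1)$, which is coprime to $\Pi$. So $\bB_l$ is a polynomial. Its degree in each variable is at most $(k-1)-(l-1)=k-l$.

Let $N_r\subset L[r]$ be the span of the coefficients of $B(w_r)\cdots B(w_1)\vac$, and let $N_{-1}=0$. The coefficients of $B$ map $N_r$ to $N_{r+1}$. Note that an $L$-valued polynomial $p(u,v)$ has its coefficients in a given subspace as soon as $(u-v)p(u,v)$ does. By induction on $r$, relation \eqref{eq XB} therefore shows that the coefficients of $A$ and $D$ preserve $N_r$. In the same way, \eqref{eq CB} then shows that the coefficients of $C$ map $N_r$ to $N_{r-1}$. So $\bigoplus_rN_r$ is a submodule containing $\vac$. Since $L$ is cyclic, $N_l=L[l]$.

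If $\phi(\bB_l)=0$, then $\phi(\Pi\,\bB_l)=0$, which means that $\phi$ vanishes on $N_l=L[l]$. So the map is injective, and both spaces have dimension $\binom kl$.
\end{proof}

\subsection{The Bethe ansatz over the splitting algebra}
Let $\omega\in L[l]\otimes\cR_l$ be the image of $\bB_l(w_1,\dots,w_l)$. Operators on $L$ are extended to $L\otimes\cS$ by $\cS$-linearity.

\begin{lem}\label{lem on}
We have $\tm(x)\,\omega=E_l(x)\,\omega$ and $\omega\in W_l\otimes\cR_l$.
\end{lem}

\begin{proof}
Put $\Omega_r=B(w_r)\cdots B(w_1)\vac\in L\otimes\cS$. We prove by induction on $r\lle l$ that
\begin{equation}\label{eq induction}
\tm(x)\,\Omega_r=E_r(x)\,\Omega_r,\qquad\text{and}\qquad e_{12}\,\Omega_r=0\ \text{ if }q_1=q_2 .
\end{equation}
This is true for $r=0$, since $E_0(x)=\gamma(x)$ in $\cS[x]$. Assume it for $r-1$. As $E_{r-1}(x)$ contains the factor $x-w_r$, we have
\[
\tm(w_r)\,\Omega_{r-1}=0 .
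\]
Apply \eqref{eq XB}, with $X=\tm$, $u=x$ and $v=w_r$, to $\Omega_{r-1}$. The last term vanishes, and we get
\[
(x-w_r)\,\tm(x)\,\Omega_r=(x-w_r-1)\,E_{r-1}(x)\,\Omega_r=(x-w_r)\,E_r(x)\,\Omega_r .
\]
The polynomial $x-w_r$ is monic in $x$, so it can be cancelled. If $q_1=q_2$, then \eqref{eq eB} gives
\[
e_{12}\,\Omega_r=-B(w_r)\,e_{12}\,\Omega_{r-1}-\tm(w_r)\,\Omega_{r-1}=0 .
\]
This proves \eqref{eq induction}.

Now $\Omega_l=\Pi\,\omega$. So $\Pi$ annihilates $\tm(x)\omega-E_l(x)\omega$, and also $e_{12}\omega$ if $q_1=q_2$. The coordinates of these vectors in a basis of $L$ lie in $\cR_l[x]$. By Lemma \ref{lem cancel}, they are zero.
\end{proof}

\subsection{The isomorphism}

\begin{prop}\label{prop iso}
The map $\tau:\cR_l^*\to W_l$, $\xi\mapsto(\mathrm{id}\otimes\xi)(\omega)$, is bijective and satisfies
\[
\tm(x)\,\tau(\xi)=\tau\big(E_l(x)\,\xi\big).
\]
\end{prop}

\begin{proof}
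By Lemma \ref{lem on}, the map takes values in $W_l$ and satisfies the identity. Suppose that $\tau(\xi)=0$. Then $\xi$ vanishes on the image of $\phi(\bB_l)$ in $\cR_l$ for every $\phi\in L[l]^*$. By Lemma \ref{lem off}, it vanishes on the image of $\cP_{l,k-l}$. Since $\cP_{l,k-l}\supset\cP_{l,m-l}$, this image is all of $\cR_l$, by Lemma \ref{lem R}(i). So $\tau$ is injective. By \eqref{eq dim W} and \eqref{eq dim R}, it is bijective.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop iso}, the coefficients of $\tm(x)$ preserve $W_l$, and $\tau$ identifies them with the coefficients of $E_l(x)$ acting on $\cR_l^*$. The former generate $\cB_l$, see Section \ref{sec bethe}. The latter generate $\cR_l$ by Lemma \ref{lem R}(ii), and $\cR_l$ acts faithfully on $\cR_l^*$. This proves (i). By Lemma \ref{lem R}(iii) we have $W_l\cong\cR_l^*\cong\cR_l$, which is (ii). An operator commuting with the regular representation of $\cR_l$ is multiplication by an element of $\cR_l$. Together with \eqref{eq dim R}, this gives (iii).

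Let $\chi$ be a character of $\cR_l$. If $\xi\in\cR_l^*$ satisfies $F\xi=\chi(F)\xi$ for all $F$, then evaluating at $1$ gives $\xi=\xi(1)\chi$. Conversely, $\xi=\chi$ satisfies this equation. So the eigenspaces in $\cR_l^*$ are the lines $\C\chi_y$ of Lemma \ref{lem R}(iv). Since $\chi_y(E_l(x))=\gamma(x)\,y(x-1)/y(x)$, we obtain (iv) and (v).

The generalized eigenspaces in the regular representation are the local factors $\cR_{l,y}$. Each is generated by its unit, which gives (vi). Part (vii) is Lemma \ref{lem R}(v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm complete}]
By the definition of $\omega$ we have $\tau(\chi_y)=\bB_l(t_1,\dots,t_l)$. Hence this vector is non-zero and spans the eigenspace of $y$ in $W_l$. Since $y(x-1)/y(x)=1-lx^{-1}+\cdots$, the eigenvalue \eqref{eq eigenvalue} determines $l$. So every eigenvector in $\bigoplus_lW_l$ lies in a single $W_l$, and Theorem \ref{thm main}(iv),(v) applies.
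\end{proof}

\begin{eg}
The map $\tau$ also produces the generalized eigenvectors. Let $l=1$, so that $\cR_1=\C[w_1]/\langle\gamma(w_1)\rangle$, and let $a$ be a root of $\gamma$ of multiplicity $\mu$. The functionals $F\mapsto F^{(j)}(a)$, $0\lle j<\mu$, are a basis of the dual of the local factor at $a$. Hence the vectors $B(a)\vac,\ B'(a)\vac,\ \dots,\ B^{(\mu-1)}(a)\vac$ are a basis of the generalized eigenspace of $y=x-a$.
\end{eg}

\end{document}
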